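\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate, url}
\usepackage[left=1in, right=1in, top=1in, bottom=0.75in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Any matrix factors into $n/\log_2 n+O(1)$ butterflies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge4$ be a power of two. We show that $\lceil n/\log_2n\rceil+10$ butterfly factors suffice to decompose any real or complex $n\times n$ matrix, and that a generic complex matrix requires exactly $\lceil n/\log_2 n\rceil$. We also show that any orthogonal or unitary matrix is a product of $(1+o(1))\,n/\log_2n$ orthogonal or unitary butterfly matrices. If butterfly matrices alternate with transposed ones, as in the kaleidoscope hierarchy, then $(1+o(1))\,n/\log_2n$ factors again suffice for both problems. Earlier decompositions used a number of factors linear in $n$. Our bounds improve on them by a factor of order $\log n$, and all the leading constants are optimal.
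\end{abstract}
\maketitle

The fast Fourier transform \cite{CT} rests on a matrix decomposition. Up to a permutation, the Fourier matrix of order $n=2^k$ is a product of $k$ matrices with two nonzero entries in each row. Keeping the positions of these entries and letting their values vary, one obtains the \textit{butterfly matrices}. They are defined recursively by
\begin{equation}\label{eq:def}
B=\begin{bmatrix}D_1&D_2\\ D_3&D_4\end{bmatrix}
\begin{bmatrix}B'&0\\0&B''\end{bmatrix},
\end{equation}
where the $D_i$ are diagonal, $B'$ and $B''$ are butterfly matrices of order $n/2$, and any scalar is a butterfly matrix of order one. A butterfly matrix has $O(n\log n)$ parameters, so many of them must be multiplied to reach a general matrix $A$. We call
\begin{equation}\label{eq:but}
A=B_1B_2\cdots B_w
\end{equation}
a \textit{butterfly decomposition} of length $w$, and, following the terminology of \cite{Kal},
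\begin{equation}\label{eq:kal}
A=(B_1B_2^\tp)(B_3B_4^\tp)\cdots(B_{2w-1}B_{2w}^\tp)
\end{equation}
a \textit{kaleidoscope decomposition} of width $w$.

How large must $w$ be for every $A$ to have such a decomposition? Counting parameters gives a lower bound of order $n/\log n$, while the known constructions \cite{BP,Kal,BOFT} give upper bounds of order $n$. In this article we close the gap. The least possible values of $w$ are as follows, with $k=\log_2n\ge2$.
\begin{enumerate}[\upshape (i)]
\item For generic complex matrices, the least length in \eqref{eq:but} is exactly $\lceil n/k\rceil$ (Theorem~\ref{thm:generic}).
\item For all real or all complex matrices, singular ones included, the least length lies between $\lceil n/k\rceil$ and $\lceil n/k\rceil+10$, and the least width in \eqref{eq:kal} is $(1+o(1))\,n/(2k)$ (Theorems~\ref{thm:every} and \ref{thm:kal}).
\item For all orthogonal or all unitary matrices, with every sparse factor required to be orthogonal or unitary, the least length is $(1+o(1))\,n/k$ and the least width is $(1+o(1))\,n/(2k)$ (Theorem~\ref{thm:unitary}).
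\end{enumerate}
All these decompositions are exact. They involve no permutations between the factors and no embedding of $A$ in a larger matrix.

\section{Why butterflies}\label{sec:why}

There are two reasons for the interest in butterfly factors. The first is that they combine a fixed sparsity pattern with a fast matrix-vector product, which makes them convenient to randomize, to train, and to build in hardware. They have been used to avoid pivoting in Gaussian elimination \cite{Parker95}, to parameterize unitary recurrent networks \cite{Jing}, to learn fast transforms \cite{BP}, to finetune large models \cite{BOFT}, and to lay out optical interferometers \cite{Fang}. The Monarch matrices of \cite{Monarch} are a variant with larger blocks.

The second is that their products interpolate between fast transforms and dense matrices, and one would like to know where this hierarchy ends. Dao, Gu, Eichhorn, Rudra, and R\'e \cite[Proposition~1]{BP} showed that any $n\times n$ matrix is a corner of a product of $4n+10$ butterfly matrices of order $2n$ interlaced with permutations. Dao et al.\ \cite[Appendix~K]{Kal} obtained kaleidoscope decompositions of width $O(n)$ for orthogonal matrices, and hence for all matrices. The expressivity theorem of Liu et al.\ \cite[Theorem~1]{BOFT} uses width $n-1$ for the orthogonal group. These are the best earlier bounds that we know of, and each spends on the order of $n^2\log n$ parameters on a matrix with $n^2$ entries. At the bottom of the hierarchy, Gesmundo, Hauenstein, Ikenmeyer, and Landsberg \cite{GHIL} found that the variety of single butterfly matrices has dimension $n(k+1)$.

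Economical decompositions are known for other arrangements of $2\times2$ blocks. Any unitary matrix is realized by about $n$ layers of such blocks in the rectangular mesh of Clements et al.\ \cite{Clements}, or in the mesh given by the recursive cosine-sine decomposition \cite{SCF}. Both meshes return to the same pairs of indices in every second layer, whereas \eqref{eq:but} returns to a pair only once in $k$ layers. Our results say that this restriction asymptotically costs nothing: $(1+o(1))n$ layers still suffice.

\section{Switching networks}\label{sec:net}

We begin with notation and a few facts about the networks underlying \eqref{eq:def}. Throughout, $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and $n=2^k$ with $k\ge2$. Rows and columns are indexed by $V=\F_2^k$, which we identify with $\{0,\dots,n-1\}$ by binary expansion, most significant digit first. The standard bases of $V$ and $\K^n$ are $\ve_1,\dots,\ve_k$ and $(e_x)_{x\in V}$. We write $|x|$ for the number of ones in $x$ and call $x$ \textit{odd} or \textit{even} according to the parity of $|x|$. For $g\in\operatorname{GL}(V)$, the permutation matrix $P_g$ is given by $P_ge_x=e_{gx}$. Products and powers of sets of matrices always denote sets of products, with no linear span taken.

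For nonzero $d\in V$, a \textit{layer} in direction $d$ is an element of
\[
\cL(d)=\{A\in\K^{n\times n}: A_{xy}=0\text{ unless }x+y\in\{0,d\}\}.
\]
This is an algebra, a direct sum of $n/2$ copies of $\K^{2\times2}$. It contains the diagonal matrices and satisfies $P_g\cL(d)P_g^{-1}=\cL(gd)$. For a sequence of directions we put $\cL(d_1,\dots,d_\ell)=\cL(d_1)\cdots\cL(d_\ell)$. The sets of butterfly matrices and of kaleidoscope factors are then
\[
\cB=\cL(\ve_1,\dots,\ve_k),\qquad \cK=\cB\cB^\tp=\cL(\ve_1,\dots,\ve_k,\ve_k,\dots,\ve_1).
\]
Let $\cC_\ell$ be the set of products of $\ell$ layers whose directions run through $\ve_1,\dots,\ve_k$ cyclically. Thus $\cC_\ell\subseteq\cC_{\ell+1}$ and $\cB^w=\cC_{wk}$.

We will use two classical routing results. The first is the rearrangeability of the Bene\v{s} network \cite{Benes}. The second says that three passes through the shuffle-exchange network realize any permutation \cite{Parker80,WF}.

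\begin{theorem}[Bene\v{s}; Parker, Wu--Feng]\label{thm:route}
Every $n\times n$ permutation matrix belongs to $\cK$ and to $\cB^3$. In both cases all the layers may be taken to be permutation matrices.
\end{theorem}

Since a layer can exchange entries as well as combine them, a product of layers in coordinate directions can imitate layers in other directions.

\begin{lemma}\label{lem:exchange}
Let $i_1,\dots,i_\ell\in\{1,\dots,k\}$ and start with an ordered basis $(b_1,\dots,b_k)$ of $V$. At step $t=1,\dots,\ell$, record the current vector $d_t=b_{i_t}$, and then add $d_t$ to any chosen collection of the other basis vectors. Then there are permutation matrices $P,Q$ with
\[
\cL(d_1,\dots,d_\ell)=P\,\cL(\ve_{i_1},\dots,\ve_{i_\ell})\,Q.
\]
\end{lemma}

\begin{proof}
Let $g_t$ send the standard basis to the basis held at the start of step $t$, so that $\cL(d_t)=P_{g_t}\cL(\ve_{i_t})P_{g_t}^{-1}$. The map $h=g_t^{-1}g_{t+1}$ satisfies $hx+x\in\{0,\ve_{i_t}\}$ for all $x$. Hence $P_h=P_{g_t}^{-1}P_{g_{t+1}}$ is an invertible element of the algebra $\cL(\ve_{i_t})$, and $\cL(\ve_{i_t})P_h=\cL(\ve_{i_t})$. The result follows with $P=P_{g_1}$ and $Q=P_{g_\ell}^{-1}$.
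\end{proof}

Call a sequence of at least $k$ vectors in $V$ \textit{admissible} if any $k$ consecutive terms form a basis. The connection between such sequences and routing in the shuffle-exchange network is known from the work of Linial and Tarsi \cite{LT}.

\begin{corollary}\label{cor:adm}
If $d_1,\dots,d_\ell$ is admissible, then $\cL(d_1,\dots,d_\ell)=P\,\cC_\ell\,Q$ for some permutation matrices $P,Q$.
\end{corollary}

\begin{proof}
For $s+k\le\ell$, neither $d_s$ nor $d_{s+k}$ lies in the hyperplane spanned by $d_{s+1},\dots,d_{s+k-1}$. So $d_{s+k}=d_s+\sum_{s<t<s+k}\gamma_{s,t}d_t$ with $\gamma_{s,t}\in\F_2$. Apply Lemma~\ref{lem:exchange} with the indices in cyclic order and initial basis $(d_1,\dots,d_k)$. At step $t$, for each such $s$ with $t-k<s<t$, add $\gamma_{s,t}d_t$ to the vector in position $i_s$. By step $s+k$ that vector has changed from $d_s$ to $d_{s+k}$.
\end{proof}

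The admissible sequences that we need come from linear feedback shift registers.

\begin{lemma}\label{lem:seq}
For every $k\ge2$, there exist
\begin{enumerate}[\upshape (i)]
\item an admissible sequence of length $n-1$ that lists all nonzero vectors;
\item an admissible sequence of length $n$, each half of which lists all odd vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Identify $V$ with $\F_{2^k}$ and take $1,\alpha,\dots,\alpha^{n-2}$, where $\alpha$ generates the multiplicative group. As $\alpha$ has degree $k$ over $\F_2$, any $k$ consecutive powers are independent.

(ii) For $k=2$, take $\ve_1,\ve_2,\ve_1,\ve_2$. For $k\ge3$, identify $V$ linearly with $\F_2\times\F_{2^{k-1}}$ so that the first coordinate is the parity. Let $\alpha$ generate $\F_{2^{k-1}}^\times$ and take
\[
(1,0),\ (1,\alpha),\ (1,\alpha^2),\ \dots,\ (1,\alpha^{n-2}),\ (1,0).
\]
Since $\alpha$ has order $n/2-1$, each half lists the odd vectors. A linear relation among $k$ consecutive terms $(1,\alpha^t)$ gives a polynomial over $\F_2$ of degree less than $k$ that vanishes at $1$ and at $\alpha$. It must be zero, because $\alpha$ has degree $k-1\ge2$. For $(1,0)$ together with the $k-1$ terms next to it, the second coordinate shows that these $k-1$ terms have zero coefficients in any relation, and then so does $(1,0)$.
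\end{proof}

\section{Butterfly decomposition of generic matrices}\label{sec:generic}

In this section we work over $\mathbb{C}$ unless stated otherwise. The dimension of a set is that of its Zariski closure, and a property is \textit{generic} if it holds on a nonempty Zariski open set. The image of a polynomial map between affine spaces has dimension equal to the largest rank of its differential, and it contains a dense open subset of its closure \cite{Harris}. A generic decomposition can therefore be certified by differentiating the product map at one well-chosen point, a technique used by Ye and Lim \cite{YL} for Toeplitz factors.

\begin{theorem}\label{thm:generic}
For all $\ell\ge1$, we have $\dim\cC_\ell=\min\{n(\ell+1),n^2\}$. A generic complex $n\times n$ matrix is therefore a product of $\lceil n/k\rceil$ butterfly matrices, and of no fewer.
\end{theorem}

We first bound the dimension from above, in a form that allows permutations between the layers.

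\begin{lemma}\label{lem:dim}
For any directions $d_t$ and permutation matrices $P_t$, the set $P_0\cL(d_1)P_1\cdots\cL(d_\ell)P_\ell$ has dimension at most $n(\ell+1)$.
\end{lemma}

\begin{proof}
The closure is unchanged if we use only layers with no zero on the diagonal. Such a layer is $DN$, with $D$ invertible diagonal and $N$ a layer with unit diagonal. Working from right to left, move each $D$ across the adjacent permutation and absorb it into the next layer. The product becomes $DP_0N_1P_1\cdots N_\ell P_\ell$, where $D$ and each $N_t$ have $n$ free entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
It is enough to prove the formula for $\ell\le n-1$. There are distinct directions $d_1,\dots,d_\ell$ with $\cL(d_1,\dots,d_\ell)=P\cC_\ell Q$. This is clear for $\ell\le k$, and otherwise follows from Corollary~\ref{cor:adm} and Lemma~\ref{lem:seq}(i). The differential of the product map $\cL(d_1)\times\dots\times\cL(d_\ell)\to\mathbb{C}^{n\times n}$ at $(I,\dots,I)$ is
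\[
(X_1,\dots,X_\ell)\mapsto X_1+\dots+X_\ell.
\]
Its image consists of all matrices supported on the $n(\ell+1)$ positions with $x+y\in\{0,d_1,\dots,d_\ell\}$. Together with Lemma~\ref{lem:dim}, this gives the formula.

Thus $\cB^w$ is dense if and only if $wk\ge n-1$. It remains to see that $k$ does not divide $n-1$, so that $\lceil(n-1)/k\rceil=\lceil n/k\rceil$. If it did, the least prime factor $p$ of $k$ would be odd, and the order of $2$ modulo $p$ would divide $\gcd(k,p-1)=1$, which is absurd.
\end{proof}

For example, when $n=8$ we may take $d_1,\dots,d_7=100,010,001,110,011,111,101$. Entry $(x,y)$ of the following array shows which $X_t$ supplies that entry of the differential.
\[
\begin{matrix}
*&3&2&5&1&7&4&6\\
3&*&5&2&7&1&6&4\\
2&5&*&3&4&6&1&7\\
5&2&3&*&6&4&7&1\\
1&7&4&6&*&3&2&5\\
7&1&6&4&3&*&5&2\\
4&6&1&7&2&5&*&3\\
6&4&7&1&5&2&3&*
\end{matrix}
\]
Each off-diagonal position is supplied exactly once, so seven layers, and hence three butterflies, give a generic $8\times8$ matrix.

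Theorem~\ref{thm:generic} also shows that all the inclusions $\cB\subseteq\cB^2\subseteq\dots\subseteq\cB^{\lceil n/k\rceil}$ are strict. We record next the lower bounds for the rest of the article.

\begin{corollary}\label{cor:lower}
If every real matrix, or every complex unitary matrix, has a butterfly decomposition of length $w$, then $w\ge\lceil n/k\rceil$. For kaleidoscope decompositions of width $w$, the conclusion is $w\ge(n-2)/(2k-2)$. The same bounds hold for decompositions of all real orthogonal matrices into orthogonal layers.
\end{corollary}

\begin{proof}
A butterfly decomposition has $\ell=wk$ layers. A kaleidoscope decomposition has $\ell=w(2k-2)+1$ once adjacent layers in the same direction are merged. Both $\mathbb{R}^{n\times n}$ and $\operatorname{U}(n)$ are Zariski dense in $\mathbb{C}^{n\times n}$, so $\ell\ge n-1$ by Lemma~\ref{lem:dim}. The orthogonal layers in one direction form a manifold of dimension $n/2$, while $\dim\operatorname{O}(n)=n(n-1)/2$, so again $\ell\ge n-1$.
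\end{proof}

The argument works in other radices. Let $q$ be a prime power, $n=q^k$, and $V=\F_q^k$, and let $\cL(d)$ consist of the matrices supported on $x-y\in\F_qd$. For $k=2$, the elements of $\cL(\ve_1,\ve_2)$ are the Monarch matrices \cite{Monarch}.

\begin{proposition}
In radix $q$, we have $\dim\cC_\ell=\min\{n+n(q-1)\ell,\,n^2\}$. In particular, a generic complex matrix of order $q^2$ is a product of $\lceil(q+1)/2\rceil$ Monarch matrices, and of no fewer.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:exchange}, allow any multiples of $d_t$ to be added to the other vectors, and allow $b_{i_t}$ to be rescaled by a nonzero scalar. We still have $hx-x\in\F_q\ve_{i_t}$, so the lemma and Corollary~\ref{cor:adm} remain valid. The first $(n-1)/(q-1)$ powers of a generator of $\F_{q^k}^\times$ form an admissible sequence and span distinct lines. Each of them adds $n(q-1)$ to the rank of the differential. This is also the number of free entries in a layer with unit diagonal, so the proof of Lemma~\ref{lem:dim} gives the matching upper bound.
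\end{proof}

From now on the radix is two.

\section{Butterfly and kaleidoscope decompositions of arbitrary matrices}\label{sec:every}

The usual way to pass from generic matrices to all matrices is to write an invertible matrix as a product of two generic ones, as in \cite{YL}. This doubles the number of factors, and singular matrices cost more still. We show that an additive constant is enough, over $\mathbb{R}$ as well as over $\mathbb{C}$.

\begin{theorem}\label{thm:every}
We have $\cC_{n+10k}=\K^{n\times n}$. Hence every real or complex $n\times n$ matrix is a product of $\lceil n/k\rceil+10$ butterfly matrices over the same field.
\end{theorem}

The idea is that a diagonal scaling brings both triangular factors of an $LDU$ decomposition close to the identity. It also makes $D$ strongly graded. In a product $FDG$ with such a $D$, the lower triangular factor depends almost entirely on $F$ and the upper one almost entirely on $G$. So $F$ and $G$ each need to control only half of the entries, and only to first order. The next lemma makes this precise. Its coordinates are those of the big cell in the De Concini--Procesi compactification \cite{DP}, though the proof needs nothing from that theory. By a \textit{monomial} matrix we mean the product of a permutation matrix and a diagonal matrix.

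\begin{lemma}\label{lem:flag}
Let $f:\K^a\to\K^{n\times n}$ and $g:\K^b\to\K^{n\times n}$ be polynomial maps with $f(0)=g(0)=I$. Suppose that the strictly lower triangular part of $df_0$ takes every strictly lower triangular value, and that the strictly upper triangular part of $dg_0$ takes every strictly upper triangular value. Then every $A\in\K^{n\times n}$ can be written as
\[
A=M_1\,f(\xi)\,D\,g(\eta)\,M_2
\]
with $M_1,M_2$ monomial and $D$ diagonal.
\end{lemma}

\begin{proof}
In this proof, indices run from $1$ to $n$. For $\tau\in\K^{n-1}$, let
\[
\Delta(\tau)=\operatorname{diag}(1,\ \tau_1,\ \tau_1\tau_2,\ \dots,\ \tau_1\cdots\tau_{n-1}).
\]
Let $X^{[\tau]}$ be obtained from a matrix $X$ by multiplying its entries $(i,j)$ and $(j,i)$ by $\tau_i\cdots\tau_{j-1}$ for all $i<j$. For lower triangular $L$, upper triangular $U$, and every $\tau$, including those with zero coordinates,
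\begin{equation}\label{eq:push}
\Delta(\tau)L=L^{[\tau]}\Delta(\tau),\qquad U\Delta(\tau)=\Delta(\tau)U^{[\tau]}.
\end{equation}

For $(\xi,\tau,\eta)$ in a small Euclidean neighborhood of the origin, Gaussian elimination gives unique factorizations
\[
f(\xi)=L_1U_1,\qquad g(\eta)=L_2U_2,\qquad U_1^{[\tau]}L_2=L_3EU_3.
\]
Here the $L_i$ are lower triangular, the $U_i$ are upper triangular, $L_1,U_2,L_3,U_3$ have unit diagonal, and $E$ is invertible diagonal. All of them depend analytically on $(\xi,\tau,\eta)$. By \eqref{eq:push},
\begin{equation}\label{eq:chart}
f(\xi)\Delta(\tau)g(\eta)=L_1\Delta(\tau)L_3EU_3U_2
=E_{11}\,\bigl(L_1L_3^{[\tau]}\bigr)\,\Delta(\tau')\,(U_3U_2),
\end{equation}
where $\tau'_i=\tau_iE_{i+1,i+1}/E_{ii}$. Consider the analytic map
\[
\Phi(\xi,\tau,\eta)=\bigl(L_1L_3^{[\tau]},\ \tau',\ U_3U_2\bigr)
\]
into the affine space of triples consisting of a unit lower triangular matrix, a vector in $\K^{n-1}$, and a unit upper triangular matrix. When $\tau=0$, the matrix $U_1^{[\tau]}$ is diagonal, so $U_3=I$; also $L_3^{[\tau]}=I$. When $\xi=0$ and $\eta=0$, all the $L_i$, $U_i$, and $E$ equal $I$. Therefore
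\[
\Phi(\xi,0,\eta)=(L_1(\xi),0,U_2(\eta)),\qquad \Phi(0,\tau,0)=(I,\tau,I).
\]
The differentials of $L_1$ and $U_2$ at $0$ are the strictly lower part of $df_0$ and the strictly upper part of $dg_0$. Hence $d\Phi$ is surjective at the origin, and the image of $\Phi$ contains a Euclidean neighborhood $\Omega$ of $(I,0,I)$.

Now let $A\ne0$, the case $A=0$ being trivial. Elimination with complete pivoting gives $A=\delta\,PL\Delta(\sigma)UQ$, with $\delta$ a scalar, $P,Q$ permutation matrices, and $L,U$ unit triangular. If $A$ has rank $r<n$, then $\sigma_i=0$ for $i\ge r$. Take $\rho=(\lambda,\dots,\lambda)$ with $\lambda>0$. By \eqref{eq:push},
\[
\Delta(\rho)\,L\Delta(\sigma)U\,\Delta(\rho)=L^{[\rho]}\,\Delta(\lambda^2\sigma)\,U^{[\rho]}.
\]
For small $\lambda$, the triple $(L^{[\rho]},\lambda^2\sigma,U^{[\rho]})$ lies in $\Omega$. By \eqref{eq:chart}, the right-hand side is then a scalar multiple of some $f(\xi)\Delta(\tau)g(\eta)$. Since $\Delta(\rho)$ is invertible and diagonal, the lemma follows.
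\end{proof}

Layers in only $n/2$ directions miss about half of the positions below the diagonal, so Lemma~\ref{lem:flag} does not apply to them directly. It does after a change of basis. Let
\[
H=n^{-1/2}\bigl((-1)^{x\cdot y}\bigr)_{x,y\in V}
\]
be the Walsh--Hadamard matrix. It is symmetric, satisfies $H^2=I$, and belongs to $\cB$.

\begin{lemma}\label{lem:odd}
Let $\mathbf{s}$ and $\mathbf{s}'$ be sequences of directions, each containing every odd vector. Then every $A\in\K^{n\times n}$ can be written as
\begin{equation}\label{eq:five}
A=(M_1H)\,F\,(HDH)\,G\,(HM_2)
\end{equation}
with $F\in\cL(\mathbf{s})$, $G\in\cL(\mathbf{s}')$, $M_1,M_2$ monomial, and $D$ diagonal.
\end{lemma}

\begin{proof}
For $\mathbf{s}=(d_1,\dots,d_\ell)$, put $f(X_1,\dots,X_\ell)=H(I+X_1)\cdots(I+X_\ell)H$ with $X_t\in\cL(d_t)$. Define $g$ from $\mathbf{s}'$ in the same way. The image of $df_0$ contains $HXH$ for every $X$ supported on the positions with $x+y$ odd. These $X$ are exactly the matrices that anticommute with $Z=\operatorname{diag}((-1)^{|x|})$. So the image of $df_0$ contains all matrices that anticommute with $J=HZH$.

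By orthogonality of characters, $J$ is the matrix of the permutation $x\mapsto x+(1,\dots,1)$, which reverses the order of the indices. If $N$ is strictly lower triangular, then $JNJ$ is strictly upper triangular. Thus $N-JNJ$ anticommutes with $J$ and has strictly lower part $N$. The same argument applies to $g$ with `lower' and `upper' exchanged, and Lemma~\ref{lem:flag} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $\mathbf{a}=(g\ve_1,\dots,g\ve_k)$ be any ordered basis of $V$, so that $\cL(\mathbf{a})=P_g\cB P_g^{-1}$. By Theorem~\ref{thm:route}, $\cL(\mathbf{a})^3$ contains all permutation matrices, and hence all monomial matrices. The set $\cL(\mathbf{a})$ also contains $H_g=P_gHP_g^{-1}$. Since $HP_g^{-1}=P_{g^\tp}H$, we have $H_g=PH$ for a permutation matrix $P$, and transposing gives $H_g=HP^{-1}$. It follows that
\begin{equation}\label{eq:cheap}
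\begin{gathered}
M_1H=(M_1P^{-1})H_g\in\cL(\mathbf{a})^4,\qquad HM_2=H_g(PM_2)\in\cL(\mathbf{a})^4,\\
HDH=H_g(PDP^{-1})H_g\in\cL(\mathbf{a})^2.
\end{gathered}
\end{equation}

Let $\mathbf{s},\mathbf{s}'$ be the halves of the sequence in Lemma~\ref{lem:seq}(ii). Each has $n/2\ge k$ terms. Let $\mathbf{a}$ and $\mathbf{b}$ be the first and last $k$ terms of $\mathbf{s}$, and let $\mathbf{c}$ be the last $k$ terms of $\mathbf{s}'$. Repeating a block of $k$ consecutive terms in place preserves admissibility, since each new window of length $k$ is a cyclic rearrangement of that block. So
\[
\mathbf{a},\mathbf{a},\mathbf{a},\mathbf{a},\ \mathbf{s},\ \mathbf{b},\mathbf{b},\ \mathbf{s}',\ \mathbf{c},\mathbf{c},\mathbf{c},\mathbf{c}
\]
is an admissible sequence of length $n+10k$. By \eqref{eq:five}, and by \eqref{eq:cheap} applied to the bases $\mathbf{a},\mathbf{b},\mathbf{c}$, every matrix is a product of layers in these directions. Corollary~\ref{cor:adm} now gives $P\,\cC_{n+10k}\,Q=\K^{n\times n}$ for fixed permutation matrices $P,Q$. Hence $\cC_{n+10k}=\K^{n\times n}$.
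\end{proof}

In a kaleidoscope decomposition the directions run back and forth, and Corollary~\ref{cor:adm} is not available. We set aside a few positions at the two turning points and use them to steer the others.

\begin{theorem}\label{thm:kal}
As $n\to\infty$, every real or complex $n\times n$ matrix has a kaleidoscope decomposition over the same field of width at most
\[
\frac{n}{2k}\Bigl(1+O\Bigl(\frac{\log k}{k}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Assume $k\ge6$ and put $r=\lceil\log_2k\rceil$, $R=2^r$, and $p=k-r-1\ge2$. Choose independent even vectors $z_0,\dots,z_r$. Let $W$ be their span and $W'$ the span of $z_1,\dots,z_r$.

Suppose $v_1,\dots,v_p$ form a basis of $V$ modulo $W$. Apply Lemma~\ref{lem:exchange} to the word $1,\dots,k,k,\dots,1$ repeated $R$ times, with initial basis
\[
(z_0,\ v_1,\dots,v_p,\ z_1,\dots,z_r).
\]
The only additions we make are of a $z_i$ to all $p$ middle vectors at once. The middle vectors are thus always $v_1+z,\dots,v_p+z$, for a common offset $z\in W$. The word passes through the middle positions $2R$ times. Between successive passes we may change the offset, alternately by any element of $W'$ and by $z_0$. Write $W'=\{u_1=0,u_2,\dots,u_R\}$. As $R$ is even, we may use the offsets
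\[
u_1,\ u_2,\ u_2+z_0,\ u_3+z_0,\ u_3,\ u_4,\ u_4+z_0,\ \dots,\ u_R,\ u_R+z_0,\ u_1+z_0,
\]
which exhaust $W$. The recorded sequence $\mathbf{t}$ then contains all of the cosets $v_i+W$, and $\cL(\mathbf{t})=P\cK^RQ$ for permutation matrices $P,Q$.

Parity induces a nonzero functional on $V/W$. By Lemma~\ref{lem:seq}(ii) in dimension $p$, the $2^{p-1}$ odd cosets can be listed in an admissible sequence. They are therefore covered by $N=\lceil2^{p-1}/p\rceil$ bases of $V/W$. Concatenating the corresponding sequences $\mathbf{t}$ gives a sequence $\mathbf{s}$ containing every odd vector, and $\cL(\mathbf{s})\subseteq\cK^{N(R+1)+1}$ by Theorem~\ref{thm:route}. Since $\cK$ contains $H$ and all monomial matrices, Lemma~\ref{lem:odd} with $\mathbf{s}'=\mathbf{s}$ gives width at most
\[
2N(R+1)+O(1)=\frac{n}{2p}\Bigl(1+\frac1R\Bigr)+O(R).
\]
Finally, $k\le R<2k$ and $p=k-O(\log k)$.
\end{proof}

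By Corollary~\ref{cor:lower}, Theorem~\ref{thm:every} is within ten of the truth and Theorem~\ref{thm:kal} is asymptotically sharp. We have not tried to optimize the constant ten, and we leave open whether it can be removed.

\begin{question}
Is $\cB^{\lceil n/k\rceil}=\K^{n\times n}$ for all $k\ge2$?
\end{question}

\section{Decompositions of orthogonal and unitary matrices}\label{sec:unitary}

To treat both fields at once, we let `unitary' mean `orthogonal' when $\K=\mathbb{R}$. A \textit{unitary butterfly} is a product of unitary layers in the directions $\ve_1,\dots,\ve_k$. Let $\cU$ be the set of these, and let $\cP$ be either $\cU\cU$ or $\cU\cU^\tp$. All implied constants below are absolute.

\begin{theorem}\label{thm:unitary}
For either choice of $\cP$, as $n\to\infty$, every unitary matrix in $\K^{n\times n}$ belongs to $\cP^w$ with
\[
w\le\frac{n}{2k}\Bigl(1+O\Bigl(\sqrt{\frac{\log k}{k}}\Bigr)\Bigr).
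\]
\end{theorem}

The scaling in Lemma~\ref{lem:flag} is not unitary, so we need another argument. We eliminate a panel of $c\approx k^3$ columns at a time. About $2c/k$ butterflies annihilate all but a small fraction of the rows of a panel. The annihilated rows then serve as workspace, with which the panel is finished by only $O(\sqrt c)$ further butterflies. Lastly, we run four eliminations side by side so that almost no row is idle.

We first fix some terminology. A \textit{cube} is a set of $2^j$ indices, $j\ge0$, labeled by $\F_2^j$. It makes sense to speak of a unitary butterfly on a cube; for $j=0$ this is a scalar of modulus one. A \textit{stage} on an index set $S$ is a direct sum of unitary butterflies on disjoint cubes in $S$. Matrices acting on a subset of the indices are extended by the identity.

\begin{lemma}\label{lem:stage}
\leavevmode
\begin{enumerate}[\upshape (i)]
\item Inverses of stages, products of stages on disjoint sets, and unitary diagonal matrices are stages. A permutation of $S$ is a product of two stages on $S$.
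\item Every permutation matrix lies in $\cP^2$, and every stage lies in $\cP^5$.
\item If a vector $y$ is supported on a cube containing the index $x$, then some unitary butterfly on that cube sends $y$ to $\|y\|e_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inversion reverses the order of the layers, which is undone by reading the labels backward. A permutation is a product of two involutions, and an involution is a stage with cubes of size two. The other claims are immediate.

(ii) The first claim follows from Theorem~\ref{thm:route}. Given a stage, place its cubes consecutively in decreasing order of size. Each cube then starts at a multiple of its size, so the direct sum of the butterflies lies in $\cU$. The stage is conjugate to this matrix by a permutation.

(iii) Use the layer in direction $\ve_i$ to annihilate the entries whose $i$th digit differs from that of $x$, leaving pairs of zeros alone. Only the entry at $x$ survives all the layers, and its phase can be corrected in the last one.
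\end{proof}

A \textit{panel} on $S$ is a matrix $Y$ with rows indexed by $S$ and with $c$ orthonormal columns. To \textit{reduce} $Y$ is to find a unitary matrix on $S$ that sends its columns to $c$ prescribed distinct coordinate vectors. There is always a slow way to do so.

\begin{lemma}\label{lem:slow}
A panel on $S$ can be reduced by a product of $2c$ stages on $S$.
\end{lemma}

\begin{proof}
Let $e_x$ be the target of the first column. Cover $S$ by two cubes of size $2^{\lfloor\log_2|S|\rfloor}$, both containing $x$. Two applications of Lemma~\ref{lem:stage}(iii) send the first column to $e_x$. The other columns now vanish at $x$ by orthogonality, and we continue on $S\setminus\{x\}$.
\end{proof}

The main step is a parallel Givens elimination. Its binomial pattern of zeros is familiar from greedy Givens orderings \cite{MC}. What matters here is that rows which fall behind do not delay the others, even though the pairings are fixed in advance.

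\begin{lemma}\label{lem:sweep}
Let $Y$ be a matrix with $c$ columns and with rows indexed by $\F_2^\kappa$. Let $h,T$ be positive integers with $hT\ge c$, and let $\beta$ be the number of $x\in\F_2^\kappa$ with $|x|<h$. Then there are $E_1,\dots,E_T$ such that $E_T\cdots E_1Y$ has at most $T\beta$ nonzero rows, where each $E_t$ is a unitary butterfly or the transpose of one, as prescribed in advance.
\end{lemma}

\begin{proof}
Say that a row \textit{reaches} $\mu$ if its first $\min\{\mu,c\}$ entries vanish. Suppose all but $\nu$ rows reach $\mu$. We show that after one layer in each direction, taken in any given order, all but $\nu+\beta$ rows can be made to reach $\mu+h$. The lemma follows by induction, starting from $\mu=\nu=0$.

When the directions $\ve_i$ with $i\in I$ have been used, give row $x$ the target $\mu+\sum_{i\in I}x_i$, the digits being added as integers. Call a row \textit{late} if it does not reach its target. The next layer acts on pairs of rows that have a common target $\mu'$, and their new targets are $\mu'$ and $\mu'+1$. There are three cases.
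\begin{itemize}
\item If neither row is late, both begin with $\min\{\mu',c\}$ zeros. When $\mu'<c$, use a unitary $2\times2$ block to annihilate the next entry of the row with target $\mu'+1$. Neither row is late afterward.
\item If exactly one is late, exchange them if necessary so that the other one gets the target $\mu'$.
\item If both are late, use the identity.
\end{itemize}
The number of late rows never increases. At the end, every row $x$ that is not late and has $|x|\ge h$ reaches $\mu+h$.
\end{proof}

To finish a panel we use exact amplitude amplification \cite{BHMT}, applied to all columns at once as in its oblivious form \cite{BCCKS}. Rosenthal \cite{Ros} obtained a square-root saving of the same kind for the depth of quantum circuits, by preparing the columns of a unitary matrix separately and then using Grover search. We give a direct proof in our setting.

\begin{lemma}\label{lem:amp}
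Let $c$ and $m$ be powers of two with $2cm\le|S|$. A panel on $S$ with at most $m$ nonzero rows can be reduced by a product of $6\lceil\sqrt c\,\rceil+4$ stages on $S$.
\end{lemma}

\begin{proof}
Let $R\subseteq S$ be a set of $m$ indices containing the nonzero rows of the panel $Y$. Identify a subset of $S$ with $R\times\{1,\dots,2c\}$ in such a way that $R$ is $R\times\{1\}$. The columns of $Y$ are then $y_j\otimes e_1$, for orthonormal $y_1,\dots,y_c\in\K^R$. Fix $x\in R$ and let $X$ be the panel with columns $e_x\otimes e_j$, $j=1,\dots,c$.

Put $s=\lceil\sqrt c\,\rceil$ and $\theta=\pi/(4s+2)$. Since $c\sin^2\theta\le1$, there is a unit vector $u\in\mathbb{R}^{2c}$ with $u_1=\dots=u_c=\sin\theta$. By Lemma~\ref{lem:stage}, there is a stage $O_1$, with cubes $R\times\{j\}$, that sends $e_x\otimes e_j$ to $y_j\otimes e_j$ for $j\le c$. There is also a stage $O_2$ that acts on each cube $\{x'\}\times\{1,\dots,2c\}$ by a unitary matrix sending $u$ to $e_1$. Such a matrix has first row $u^\tp$. Let $O=O_2O_1$, and let $\Pi$ be the coordinate projection onto $R\times\{1\}$. Then $\Pi OX=(\sin\theta)Y$, so
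\[
OX=(\sin\theta)Y+(\cos\theta)Y',\qquad \Pi Y'=0,
\]
for some $Y'$. As $\Pi Y=Y$ and $OX$ has orthonormal columns, we have $Y^*Y'=0$ and $Y'^*Y'=I$.

Write $Z_\varphi=(\sin\varphi)Y+(\cos\varphi)Y'$ and
\[
\Gamma=O(2XX^*-I)O^*(I-2\Pi)=(2Z_\theta Z_\theta^*-I)(I-2\Pi).
\]
We have $(I-2\Pi)Z_\varphi=Z_{-\varphi}$ and $Z_\theta^*Z_{-\varphi}=\cos(\theta+\varphi)I$. Hence
\[
\Gamma Z_\varphi=2\cos(\theta+\varphi)Z_\theta-Z_{-\varphi}=Z_{\varphi+2\theta},
\]
and $\Gamma^sOX=Z_{(2s+1)\theta}=Z_{\pi/2}=Y$. The matrices $2XX^*-I$ and $I-2\Pi$ are unitary and diagonal, so $\Gamma^sO$ is a product of $6s+2$ stages. Its inverse sends $Y$ to $X$, and a permutation of $S$ sends $X$ to the prescribed target.
\end{proof}

We now choose the parameters, assuming $k$ large. Let $c$ be the power of two in $[k^3,2k^3)$ and $b=2^\kappa$ the largest power of two not exceeding $n/(8ck^2)$. Put
\[
h=\bigl\lfloor\kappa/2-\sqrt{\kappa\ln(4c)}\bigr\rfloor,\qquad T=2\lceil c/(2h)\rceil.
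\]
Then $\kappa=k-O(\log k)$, the number $T$ is even, and
\begin{equation}\label{eq:par}
2h=k-O\bigl(\sqrt{k\log k}\bigr),\qquad c/h\le T\le c/h+2\le c.
\end{equation}
Given an index set $S$, fix $\lfloor|S|/b\rfloor$ disjoint cubes of size $b$ in it. A \textit{forward round} on $S$ is a direct sum of unitary butterflies on these cubes, and a \textit{backward round} is the transpose of a forward round. Inversion exchanges the two kinds.

\begin{lemma}\label{lem:fast}
If $|S|\ge n/k^2$, then a panel on $S$ can be reduced by a product $WE_T\cdots E_1$, where $W$ is a product of $O(\sqrt c)$ stages on $S$, and each $E_t$ is a forward or backward round on $S$, as prescribed in advance.
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite{Hoef} bounds the proportion of $x\in\F_2^\kappa$ with $|x|\le\kappa/2-t$ by $\exp(-2t^2/\kappa)$ for $t\ge0$. So $\beta\le b/(16c^2)$ in Lemma~\ref{lem:sweep}. Apply that lemma on each of the fixed cubes. Fewer than $b$ indices of $S$ lie outside them, so the number of nonzero rows that remain is at most
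\[
b+\frac{T|S|}{16c^2}\le\frac{|S|}{8c}+\frac{|S|}{16c}\le\frac{|S|}{4c}.
\]
Now apply Lemma~\ref{lem:amp}, with $m$ a power of two between $|S|/(4c)$ and $|S|/(2c)$.
\end{proof}

Reducing the panels of a unitary matrix one after another would take about $2n/k$ butterflies, because finished rows stand idle. The cosine-sine decomposition recovers the missing factor of two.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
By the cosine-sine decomposition \cite{GVL}, a unitary $A\in\K^{n\times n}$ is
\[
A=G\,\Theta\,F,
\]
where $F$ and $G$ are block diagonal with two unitary blocks of order $n/2$, and $\Theta$ is a direct sum of rotations on the pairs $\{i,i+n/2\}$. Divide each half of the index set into $p=n/(2c)$ consecutive groups of $c$ indices. Then $\Theta=\Theta_p\cdots\Theta_1$, where $\Theta_j$ is a stage on the $j$th groups of the two halves.

Reduce the columns of $F^{-1}$ to those of $I$, one group in each half at a time, in increasing order. After $j$ steps, the remaining columns vanish on the first $j$ groups by orthogonality. This gives
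\[
F=F_{p-1}\cdots F_0,
\]
where $F_j$ is a direct sum of two panel reductions, one on the groups $j+1,\dots,p$ of each half. Reducing the columns of $G$ in decreasing order gives in the same way
\[
G=G_p\cdots G_1,
\]
where $G_j^{-1}$ is a direct sum of two panel reductions, one on the groups $1,\dots,j$ of each half. At every step we are free to choose how the reduction is done.

Matrices acting on disjoint sets commute. Thus $F_j$ commutes with $G_i$ and $\Theta_i$ for $i\le j$, and $G_j$ commutes with $\Theta_i$ for $i>j$. Setting $F_p=G_0=\Theta_0=I$, we obtain
\begin{equation}\label{eq:pipe}
A=(F_pG_p\Theta_p)(F_{p-1}G_{p-1}\Theta_{p-1})\cdots(F_0G_0\Theta_0).
\end{equation}

Suppose first that $n/k^2\le jc\le n/2-n/k^2$. The four reductions in $F_j$ and $G_j^{-1}$ take place on disjoint sets, each of size at least $n/k^2$, and we carry them out by Lemma~\ref{lem:fast}. Combining the two halves, write $F_j=WE_T\cdots E_1$ and $G_j^{-1}=W'E'_T\cdots E'_1$. Then
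\[
F_jG_j=W\,(E_TE_1'^{-1})(E_{T-1}E_2'^{-1})\cdots(E_1E_T'^{-1})\,W'^{-1}.
\]
Prescribe the kinds of the rounds as follows. If $\cP=\cU\cU$, all four rounds in each parenthesis are to be forward, after any inversion. If $\cP=\cU\cU^\tp$, they are to be forward in the odd-numbered parentheses and backward in the even-numbered ones. All $T$ parentheses use the same cubes. So a single permutation, which places these cubes consecutively, conjugates their product into $\cP^{T/2}$. By Lemma~\ref{lem:stage},
\[
F_jG_j\Theta_j\in\cP^{T/2+O(\sqrt c)}.
\]

There are $O(n/(ck^2)+1)$ other values of $j$. For them we use Lemma~\ref{lem:slow}, which gives $F_jG_j\Theta_j\in\cP^{O(c)}$. Adding up over \eqref{eq:pipe}, we find $A\in\cP^w$ with
\[
w\le\frac{n}{2c}\Bigl(\frac{c}{2h}+O(\sqrt c)\Bigr)+O\Bigl(\frac{n}{k^2}+c\Bigr)=\frac{n}{4h}+O\Bigl(\frac{n}{k^{3/2}}\Bigr).
\]
The theorem follows from \eqref{eq:par}.
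\end{proof}

By Corollary~\ref{cor:lower}, the leading constant is sharp for both choices of $\cP$. In the language of optics, a stack of butterfly meshes of tunable two-port couplers realizes every $n$-port unitary transformation at depth $(1+o(1))n$, and it cannot do so at depth less than $n-1$.

\section{Computing the decompositions}

The proof of Theorem~\ref{thm:unitary} is an algorithm. It needs one cosine-sine decomposition, the routing of $O(n/k)$ permutations, and the constant $\sin\theta$. Every other $2\times2$ block is found from two entries of a known vector, or is a swap or a diagonal matrix. There are $O(n)$ layers, and applying one to the working matrix takes $O(n^2)$ operations. The elimination therefore costs $O(n^3)$ arithmetic operations and square roots, the same order as a QR decomposition.

The proofs of Theorems~\ref{thm:every} and \ref{thm:kal} are less practical. They reduce the problem to Gaussian elimination followed by one nonlinear system $\Phi(\xi,\tau,\eta)=(L^{[\rho]},\lambda^2\sigma,U^{[\rho]})$, to be solved near a point where the Jacobian has full rank. However, the scaling $\Delta(\rho)$ has condition number $\lambda^{1-n}$, and we make no claim of numerical stability. If twice as many factors are acceptable, the singular value decomposition and Theorem~\ref{thm:unitary} express any real or complex matrix through $(2+o(1))\,n/k$ butterflies in which every layer but one is unitary.

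\end{document}
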